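\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\DeclareMathOperator{\col}{col}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{Degrees of Freedom Region of\\ the MIMO X-Channel with Delayed CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the degrees of freedom (DoF) region of the two-user MIMO X-channel with delayed channel state information at the transmitters (delayed CSIT), for every antenna configuration and without assuming linear coding. The region is given by two explicit systems of linear inequalities, each with six auxiliary variables, and linear codes achieve all of it. In particular, the single-antenna sum DoF is $6/5$ for arbitrary codes. The result also shows that the linear sum DoF formula of Kao and Avestimehr, and their symmetric region, are too large for some configurations, and it supplies the correct values. The converse selects in each time slot a signal level above which the unintended receiver can recover the inputs and below which its antennas are saturated. The transmission strategy is a block-Markov linear code with backward decoding.
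\end{abstract}

\section{Introduction}
In a fast-fading network, channel state feedback is out of date when it reaches a transmitter. Maddah-Ali and Tse \cite{MAT} showed that such feedback can still raise the DoF of a broadcast channel. Vaze and Varanasi then found the DoF regions of the two-user MIMO broadcast and interference channels with delayed CSIT \cite{VVbc,VVic}.

The X-channel, in which each of two transmitters has a message for each of two receivers, contains both of these networks. Retrospective alignment schemes for it were given in \cite{MJS,GMK,GAK}, and the scheme of \cite{GMK} achieves $6/5$ DoF with single antennas. Lashgari, Avestimehr and Suh \cite{LAS} proved that no \emph{linear} scheme does better. Kao and Avestimehr \cite{KA} extended their rank-ratio method to multiple antennas. They stated a formula for the linear sum DoF of all configurations, and a linear DoF region for symmetric ones. Buzuverov, Al-Shatri and Klein \cite{BAK} later found that the scheme of \cite{KA} is not always decodable, and proposed a modified scheme; see also \cite{Buz}. To our knowledge, the DoF without the linearity assumption has remained open even for single antennas, and the region for general antennas has remained open even with that assumption.

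This paper settles both questions. Theorem~\ref{thm:main} gives the whole region for all antenna numbers and arbitrary codes. It reduces the sum DoF of any configuration to a linear program in sixteen variables. We solve that program in closed form when the receivers have equally many antennas, or when some transmitter has at least as many antennas as each receiver. We also give the symmetric region without auxiliary variables.

The linear converses of \cite{LAS,KA} separate the slots in which the unintended receiver can recover the inputs from those in which its received rank grows at full speed. A general code need not separate its slots in this way. We show that it always separates the \emph{signal levels within each slot} in this way. The proof uses the collision estimate behind the aligned image sets of Davoodi and Jafar \cite{DJ}, and the choice of a dominant scale is in the spirit of the dimension profiles of Falconer and Howroyd \cite{FH}.

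Our strategy keeps the retransmission of overheard signals from \cite{GMK,KA}. It replaces their final phase by common messages that are superposed on the next block and decoded backwards, a device used for broadcast channels with feedback by Shayevitz and Wigger \cite{SW}.

Section~\ref{sec:main} states the results. Sections~\ref{sec:conv} and~\ref{sec:ach} prove the converse and achievability. Section~\ref{sec:closed} derives the closed forms and compares them with \cite{KA}. Two routine steps are in the appendices. We write $i'=3-i$, $j'=3-j$ and $[x]_+=\max\{x,0\}$. Logarithms are binary, and $\|\cdot\|$ is the largest absolute value of a real or imaginary coordinate.

\section{Problem Statement and Main Result}\label{sec:main}
Transmitter~$j$ has $M_j\ge1$ antennas and Receiver~$i$ has $N_i\ge1$ antennas. Receiver~$i$ observes
\[
y_i(t)=G_{i1}(t)x_1(t)+G_{i2}(t)x_2(t)+z_i(t),\qquad z_i(t)\sim\mathcal{CN}(0,I).
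\]
The complex matrices $G(t)=(G_{ij}(t))_{i,j}$ are i.i.d.\ over time, have a joint density, and satisfy $\E\log(1+\|G(t)\|)<\infty$. The messages $W_{ij}$, from Transmitter~$j$ to Receiver~$i$, are independent and uniform. The input $x_j(t)$ is an arbitrary function of $(W_{1j},W_{2j},G^{t-1})$, subject to average power $P$. The receivers know all channel states.

The DoF region $\cD$ is the closure of the set of limits $d_{ij}=\lim_{P\to\infty}R_{ij}(P)/\log P$ of achievable rates. As in \cite{KA}, a \emph{linear} scheme sends symbol vectors through precoders that depend on $G^{t-1}$, so that each receiver can almost surely solve for its symbols from its noiseless output. The closure of the resulting tuples of symbols per slot is $\cD_{\rm lin}$.

We have $\cD_{\rm lin}\subseteq\cD$. Indeed, scaling both inputs in slot $t$ by a common function of $G^{t-1}$ bounds the precoders without affecting decodability. Zero-forcing then gives each message an ergodic Gaussian channel of full rank, which has the required DoF by Fatou's lemma.

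For a tuple $d=(d_{11},d_{12},d_{21},d_{22})$, put $s_j=M_j-d_{1j}-d_{2j}$. For a fixed receiver $i$, abbreviate
\begin{gather*}
K=N_i,\quad N=N_{i'},\quad a_j=d_{ij},\quad b_j=d_{i'j},\quad a=a_1+a_2,\quad b=b_1+b_2,\\
n_j=\min\{M_j,N\},\qquad \mu_j=\min\{[M_j-N]_+,K\},\qquad \kappa=[n_1+n_2-N]_+ .
\end{gather*}
Let $\mathcal P_i(d)$ be the following system in nonnegative unknowns $c,e_1,e_2,\tau,\tau_1,\tau_2$, where $g=c+e_1+e_2$ and $j=1,2$:
\begin{align}
&\tau_j\le\tau,\qquad c\le\kappa\tau,\qquad e_j\le\mu_j\tau_j, \tag{P1}\\
&N\tau+g\le a,\qquad N\tau_j+e_j\le a_j,\qquad (N-n_{j'})\tau+c+e_j\le a_j, \tag{P2}\\
&c+g\le K\tau, \tag{P3}\\
&e_1+e_2\le(K-\mu_2)\tau_1+(K-\mu_1)\tau_2+(\mu_1+\mu_2-K)\tau &&\text{if }\mu_1+\mu_2>K, \tag{P4}\\
&g\le M_j\tau+(K-M_j)\tau_{j'} &&\text{if }M_j<K, \tag{P5}\\
&c+e_{j'}\le s_j+(K-M_j)\tau,\qquad e_{j'}\le s_j+(K-M_j)\tau_{j'} &&\text{if }M_j<K, \tag{P6}\\
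&a+b\le N+g. \tag{P7}
\end{align}

\begin{theorem}\label{thm:main}
For every $(M_1,M_2,N_1,N_2)$,
\[
\cD=\cD_{\rm lin}=\{d\ge0:\ s_1,s_2\ge0,\text{ and both }\mathcal P_1(d)\text{ and }\mathcal P_2(d)\text{ are feasible}\}.
\]
\end{theorem}

\begin{remark}
The variables describe how the signals for Receiver~$i$ appear at Receiver~$i'$. There, $e_j$ dimensions from Transmitter~$j$ are invisible, and $c$ dimensions from each transmitter are aligned, so the interference has dimension $a-g$. The antennas of Receiver~$i'$ are saturated for a fraction $\tau$ of the time. Transmitter~$j$ alone saturates them for a fraction $\tau_j$.
\end{remark}

For the closed forms, let $M_1\ge M_2$ and define
\begin{gather}
\Delta=[N_1+N_2-\max\{M_1,N_1,N_2\}]_+,\qquad \nu_i=\min\{[M_2-N_{i'}]_+,\Delta\},\nonumber\\
\Gamma_i^*=\frac1{N_{i'}}\min\Big\{M_1+M_2,\ N_1+N_2-\frac{N_{i'}\Delta}{2N_{i'}+\nu_i}\Big\}.\label{eq:gamma}
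\end{gather}

\begin{corollary}\label{cor:sum}
If $M_1+M_2\le\max\{N_1,N_2\}$, the sum DoF is $M_1+M_2$. Otherwise, if $M_1\ge\max\{N_1,N_2\}$ or $N_1=N_2$, it is
\begin{equation}\label{eq:sum}
\frac{\Gamma_1^*\Gamma_2^*(N_1+N_2)-\Gamma_1^*N_2-\Gamma_2^*N_1}{\Gamma_1^*\Gamma_2^*-1}.
\end{equation}
\end{corollary}

For $M_1=M_2=M$ and $N_1=N_2=N$, this gives the following values.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccc}
M/N&(0,\frac12]&[\frac12,\frac34]&[\frac34,1]&[1,\frac32]&[\frac32,2]&[2,\infty)\\ \hline
\text{sum DoF}&2M&\frac{4MN}{2M+N}&\frac{6N}5&\frac{6MN}{4M+N}&\frac{N(6N-M)}{5N-M}&\frac{4N}3
\end{array}
\]

\begin{corollary}\label{cor:sym}
Let $M_1=M_2=M$ and $N_1=N_2=N$. Then $\cD$ consists of the $d\ge0$ with $s_1,s_2\ge0$ that satisfy the following for all $i,j,k\in\{1,2\}$. If $2M\le N$, there is no further condition. If $M\ge N$,
\begin{equation}\label{eq:sym1}
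b+\frac a{\Gamma_i^*}\le N,\qquad b+\frac{Na_j}{\min\{M,2N\}}\le N .
\end{equation}
If $M<N<2M$ and $\lambda=\min\{2M-N,N/2\}$,
\begin{equation}\label{eq:sym2}
a+b-N\le\min\Big\{\frac{\lambda a}{N+\lambda},\ \frac{\lambda a_k}{N-M+\lambda},\ \frac{Ns_j+(N-M)a}{2N-M},\ \frac{s_j+a_k}2\Big\}.
\end{equation}
\end{corollary}

The converse rests on the next lemma. Let $\lfloor\cdot\rfloor$ act on each real and imaginary coordinate, and put $\langle x\rangle_k=\lfloor2^{-k}x\rfloor$. Call $\eta:[0,\infty)\to[0,\infty)$ \emph{negligible} if it is concave and nondecreasing and $\eta(x)=o(x)$.

\begin{lemma}[Level Selection]\label{lem:level}
Let $F$ be a random complex $N\times M$ matrix with a density. There is a negligible $\eta$, depending only on the law of $F$, with the following property. Let $\ell\ge0$ be an integer, and let $X\in\mathbb C^M$ be finitely supported, independent of $F$, and satisfy $\|X\|<2^{\ell-1}$. Then some function $\sigma=\sigma(X)\in\{0,\dots,\ell\}$ satisfies
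\[
H(\lfloor FX\rfloor\mid F)\ge H(\sigma,\langle X\rangle_\sigma)+2N\,\E\sigma-\eta(\ell).
\]
\end{lemma}

\section{Converse for Theorem~\ref{thm:main}}\label{sec:conv}
We first derive the converse from Lemma~\ref{lem:level}, and prove the lemma in Section~\ref{sec:level}.

Fix $P$ and a code of length $T$ whose error probability is so small that the error terms in Fano's inequality are at most $T$. All entropies below are conditioned on $G^T$. We write $u\lesssim v$ for $u\le v+T\,o(\log P)$, uniformly over codes, and $u\approx v$ if this holds in both directions.

\subsection{Quantized Signals}
Fix $i$. Put $A_j=W_{ij}$, $B_j=W_{i'j}$, $A=(A_1,A_2)$, $B=(B_1,B_2)$ and $x(t)=(x_1(t),x_2(t))$. Define
\[
Y(t)=\Big\lfloor\sum_jG_{i'j}(t)x_j(t)\Big\rfloor,\qquad
Y'(t)=\Big\lfloor\sum_jG_{ij}(t)x_j(t)\Big\rfloor,\qquad
O_j(t)=\lfloor G_{i'j}(t)x_j(t)\rfloor .
\]
A symbol without a time index denotes the whole sequence. The difference $Y(t)-O_1(t)-O_2(t)$ takes boundedly many values.

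The difference $y_i(t)-Y'(t)$ is the noise plus a bounded vector, so $I(A,B;y_i\mid Y')=O(T)$. The same holds at the other receiver. Fano's inequality therefore gives
\begin{equation}\label{eq:fano}
H(A\mid Y')\approx0,\qquad H(B\mid Y)\approx0 .
\end{equation}

Let $\ell_t\ge0$ be the least integer with $\|x(t)\|<2^{\ell_t-1}$. It is independent of $G(t)$. Since $4^{\ell_t}\le1+16\|x(t)\|^2$, Jensen's inequality gives
\[
\Lambda:=2\sum_t\E\ell_t\le T\log(1+32P),
\]
and hence $\sum_t\E\eta(\ell_t)\approx0$ for every negligible $\eta$. A \emph{level} for slot $t$ is an integer random variable in $[0,\ell_t]$. Its entropy is at most $\log(e(1+\E\ell_t))$, so a bounded number of levels per slot has total entropy $\approx0$.

Our upper bounds come from a covering estimate, proved in Appendix~\ref{app:cover}.

\begin{lemma}\label{lem:cover}
Let $F$ be a fixed arrangement of zeros and entries of $G(t)$ into an $R\times(M_1+M_2)$ matrix. Let $\Omega$ determine $\ell_t$ and levels $k_1,k_2$. Suppose that any two values of $x_j(t)$ consistent with $(\Omega,G^T)$ differ by $\xi_j+\zeta_j$, where
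\[
\xi_j\in\cV_j,\qquad\|\xi_j\|\le C2^{k_j},\qquad\|\zeta_j\|\le C .
\]
Here the $v_j$-dimensional subspace $\cV_j$ and the almost surely finite number $C$ are fixed functions of $G(t)$. Then $H(\lfloor Fx(t)\rfloor\mid\Omega)\le2\E\rho+\E\eta(\ell_t)$, with $\eta$ negligible and
\[
\rho=\min\{R,v_1\}[k_1-k_2]_++\min\{R,v_2\}[k_2-k_1]_++\min\{R,v_1+v_2\}\min\{k_1,k_2\}.
\]
\end{lemma}

We use the lemma with four kinds of knowledge about $x_j(t)$.
\begin{itemize}
\item With no knowledge, $(v_j,k_j)=(M_j,\ell_t)$.
\item Given $\langle x_j(t)\rangle_k$, we have $(v_j,k_j)=(M_j,k)$.
\item Given also $O_j(t)$, we may take $\cV_j=\ker G_{i'j}(t)$, so $(v_j,k_j)=([M_j-N]_+,k)$.
\item Given $x_j(t)$, or its image under an injective channel matrix up to a bounded error, $(v_j,k_j)=(0,0)$.
\end{itemize}

\subsection{The Auxiliary Variables}
In this section all quantities are measured in bits. Set $a_j=H(A_j)$, $b_j=H(B_j)$, $s_j=M_j\Lambda-a_j-b_j$, and
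\[
J=H(Y\mid B),\quad h_j=H(O_j\mid B_j),\quad c=h_1+h_2-J,\quad e_j=a_j-h_j,\quad r_j=h_j-c .
\]
Then $g=a-J$ and $e_j\ge0$. The pairs $(A_1,B_1)$ and $(A_2,B_2)$ are independent, so $H(O_1,O_2\mid B)=h_1+h_2$ and $H(Y\mid A_j,B)\approx h_{j'}$. Thus
\begin{equation}\label{eq:cr}
c\approx H(O_1,O_2\mid Y,B)\ge0,\qquad r_j\approx I(A_j;Y\mid B).
\end{equation}

Put $\Omega_t=(B,Y^{t-1})$. Given $(\Omega_t,\ell_t,G^{t-1})$, the vector $x(t)$ is finitely supported and independent of $G(t)$. This is where delayed CSIT is used. Apply Lemma~\ref{lem:level} to this conditional law, with $F=[G_{i'1}(t)\ G_{i'2}(t)]$, to obtain a level $\sigma_t$. Define
\[
U(t)=(\ell_t,\sigma_t,\langle x(t)\rangle_{\sigma_t}),\qquad\tau=2\sum_t\E\sigma_t .
\]
The pair $(U(t),\Omega_t)$ is a function of the messages and $G^{t-1}$, so conditioning on later states is harmless. Summing over $t$ gives
\begin{equation}\label{eq:J}
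J=\sum_tH(Y(t)\mid\Omega_t)\gtrsim\sum_tH(U(t)\mid\Omega_t)+N\tau .
\end{equation}
Expanding $H(U(t),Y(t)\mid\Omega_t)$ in both orders and using \eqref{eq:J}, we get
\[
N\tau+\sum_tH(U(t)\mid Y(t),\Omega_t)\lesssim\sum_tH(Y(t)\mid U(t),\Omega_t).
\]
By Lemma~\ref{lem:cover}, the right side is $\lesssim N\tau$. Therefore
\begin{equation}\label{eq:split}
\sum_tH(U(t)\mid Y(t),\Omega_t)\approx0,\qquad\sum_tH(Y(t)\mid U(t),\Omega_t)\approx N\tau .
\end{equation}
So, given $B$, Receiver~$i'$ recovers both inputs above level $\sigma_t$ and is saturated below it.

Repeat the argument with $x_j(t)$, $G_{i'j}(t)$, $O_j$ and $B_j$ in place of $x(t)$, $F$, $Y$ and $B$. It yields levels $\tilde\sigma_{jt}$ with
\begin{equation}\label{eq:single}
h_j\gtrsim2N\sum_t\E\tilde\sigma_{jt},\qquad
H\big((\langle x_j(t)\rangle_{\tilde\sigma_{jt}})_t\bigm|O_j,B_j\big)\approx0 .
\end{equation}
Define
\[
\sigma_{jt}=\min\{\sigma_t,\tilde\sigma_{jt}\},\quad\tau_j=2\sum_t\E\sigma_{jt},\quad
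U_j=(\langle x_j(t)\rangle_{\sigma_t})_t,\quad V_j=(\langle x_j(t)\rangle_{\sigma_{jt}})_t .
\]
Let $\Sigma$ collect all these levels, including the $\ell_t$. Since $H(\Sigma)\approx0$, we may add $\Sigma$ to the conditioning of any entropy of whole sequences.

\begin{claim}\label{cl:cost}
$H(U_j\mid B_j)\lesssim r_j$ and $H(V_j,O_j\mid B_j)\lesssim h_j$.
\end{claim}
\begin{IEEEproof}
The sequence $U_j$ is a function of $(A_j,B_j,\Sigma)$. Conditioning on the other transmitter's messages therefore changes $H(U_j\mid B_j)$ and $H(U_j\mid O_j,B_j)$ by at most $H(\Sigma)$. By \eqref{eq:split}, $H(U_j\mid Y,B)\approx0$. Hence
\begin{gather*}
H(U_j\mid B_j)\approx H(U_j\mid B)\approx I(U_j;Y\mid B)\lesssim I(A_j;Y\mid B)\approx r_j,\\
H(U_j\mid O_j,B_j)\approx H(U_j\mid O_j,A_{j'},B)\lesssim H(U_j\mid Y,B)\approx0 .
\end{gather*}
Each entry of $V_j$ is an entry of $U_j$ or of the sequence in \eqref{eq:single}, and $\Sigma$ says which. So $H(V_j\mid O_j,B_j)\approx0$.
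\end{IEEEproof}

\subsection{The Inequalities}
\emph{Proof of (P1).} The inequality $\tau_j\le\tau$ holds by definition. By \eqref{eq:cr}, \eqref{eq:split} and Lemma~\ref{lem:cover},
\begin{align*}
c&\lesssim\sum_tH(O_1(t),O_2(t)\mid Y(t),U(t),\Omega_t)\\
&\approx\sum_tH(O_1(t),O_2(t)\mid U(t),\Omega_t)-N\tau\ \lesssim\ (n_1+n_2-N)\tau .
\end{align*}
By \eqref{eq:fano}, Claim~\ref{cl:cost} and Lemma~\ref{lem:cover},
\[
a_j\lesssim H(Y'\mid A_{j'},B)\lesssim h_j+H(Y'\mid V_j,O_j,A_{j'},B)\lesssim h_j+\mu_j\tau_j .
\]

\emph{Proof of (P2).} The three inequalities read $N\tau\lesssim J$, $N\tau_j\lesssim h_j$ and $(N-n_{j'})\tau\lesssim r_j$. The first two follow from \eqref{eq:J} and \eqref{eq:single}. For the third, \eqref{eq:cr} and \eqref{eq:split} give
\begin{align*}
r_j\approx\sum_tI(A_j;Y(t)\mid\Omega_t)&\gtrsim\sum_tI(A_j;Y(t)\mid U(t),\Omega_t)\\
&\approx N\tau-\sum_tH(Y(t)\mid A_j,U(t),\Omega_t).
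\end{align*}
In the last sum $x_j(t)$ is known, so the sum is $\lesssim n_{j'}\tau$.

\emph{Proof of (P3)--(P5).} For any $S$, \eqref{eq:fano} gives $a\lesssim H(S\mid B)+H(Y'\mid S)$. Claim~\ref{cl:cost} and Lemma~\ref{lem:cover} bound the two terms as follows.
\[
\begin{array}{c|c|c}
S&H(S\mid B)\lesssim&H(Y'\mid S)\lesssim\\ \hline
(U_1,U_2)&r_1+r_2=a-c-g&K\tau\\
(V_1,O_1,V_2,O_2)&h_1+h_2=a-e_1-e_2&\text{right side of (P4)}\\
(U_j,V_{j'})&r_j+h_{j'}=a-g&M_j\tau+(K-M_j)\tau_{j'}
\end{array}
\]
In the second row we assume $\mu_1+\mu_2>K$. Then
\[
\rho=(K-\mu_2)\sigma_{1t}+(K-\mu_1)\sigma_{2t}+(\mu_1+\mu_2-K)\max\{\sigma_{1t},\sigma_{2t}\},
\]
and the maximum is at most $\sigma_t$. In the third row we assume $M_j<K$ and use $\sigma_{j't}\le\sigma_t$.

\emph{Proof of (P6).} Let $M_j<K$, so that $G_{ij}(t)$ is almost surely injective. Given $(Y',A,B_{j'})$, we know $x_{j'}(t)$, and we know $G_{ij}(t)x_j(t)$ up to a bounded error. Lemma~\ref{lem:cover} gives $H(Y\mid Y',A,B_{j'})\approx0$. With \eqref{eq:fano}, this yields $H(A,B_j\mid Y',B_{j'})\approx0$. Hence
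\[
a+b_j\lesssim H(Y'\mid B_{j'})\le H(S\mid B_{j'})+H(Y'\mid S).
\]
For $S=U_{j'}$, the right side is $\lesssim r_{j'}+M_j\Lambda+(K-M_j)\tau$. For $S=V_{j'}$, it is $\lesssim h_{j'}+M_j\Lambda+(K-M_j)\tau_{j'}$. These are the two inequalities in (P6).

\emph{Proof of (P7) and $s_j\ge0$.} By \eqref{eq:fano} and Lemma~\ref{lem:cover},
\[
b+J\approx H(Y)\lesssim N\Lambda,\qquad a_j+b_j\lesssim H(Y,Y'\mid A_{j'},B_{j'})\lesssim M_j\Lambda .
\]

Finally, replace $\Lambda$ by its upper bound, divide by $T\log P$, and let $P\to\infty$. The normalized variables are bounded, so they converge along a subsequence. The limit solves $\mathcal P_i(d)$. The set in Theorem~\ref{thm:main} is a projection of a polyhedron and hence closed, so it contains $\cD$. \hfill$\blacksquare$

\begin{remark}
Claim~\ref{cl:cost} does not use decodability. With single antennas it gives $H(Y'\mid B)\lesssim r_1+r_2+\tau\lesssim3J-h_1-h_2$, and Lemma~\ref{lem:cover} gives $H(Y'\mid B)\lesssim h_1+h_2$. Adding these,
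\[
H(Y'\mid B)\lesssim\tfrac32H(Y\mid B).
\]
This is the rank-ratio inequality of \cite{LAS} for entropies of arbitrary codes.
\end{remark}

\subsection{Proof of Lemma~\ref{lem:level}}\label{sec:level}
Let $\pi$ be the law of $X$, and put
\[
\pi_k(x)=\pi\{x':\|x'-x\|<2^k\},\qquad\phi(x)=\max_{0\le k\le\ell}2^{-2Nk}\pi_k(x).
\]
Let $\sigma(x)$ be the least maximizer, and let $\Psi=-\E\log\phi(X)$. Since $\pi_\ell=1$ on the support, $0\le\Psi\le2N\ell$.

Let $\mathcal E_C$ be the event that $\|F\|\le C$ and that the density at $F$ is at most $C$. Its probability is $1-\epsilon_C$, where $\epsilon_C\to0$. We consider only $C$ with $\epsilon_C\le\frac12$. If $\lfloor Fx\rfloor=\lfloor Fx'\rfloor$, then $\|F(x-x')\|<1$. With the other columns fixed, this confines the column of $F$ that multiplies the largest entry of $x-x'$ to a set of volume $O(\|x-x'\|^{-2N})$. Thus
\[
\Pr(\lfloor Fx\rfloor=\lfloor Fx'\rfloor\mid\mathcal E_C)\le C_1\min\{1,\|x-x'\|^{-2N}\}.
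\]
Summing over dyadic shells around $x$ gives
\[
\E\big[\pi\{x':\lfloor Fx'\rfloor=\lfloor Fx\rfloor\}\bigm|\mathcal E_C\big]\le C_2(\ell+1)\phi(x),
\]
where $C_2\ge1$ depends only on $C,M,N$. By Jensen's inequality, discarding the nonnegative contribution from outside $\mathcal E_C$,
\begin{align}
H(\lfloor FX\rfloor\mid F)&\ge(1-\epsilon_C)\big(\Psi-\log(C_2(\ell+1))\big)\nonumber\\
&\ge\Psi-2N\epsilon_C\ell-\log(C_2(\ell+1)).\label{eq:lev1}
\end{align}

Let $q$ be the mass function of $(\sigma,\langle X\rangle_\sigma)$. A ball of radius $2^k$ centered in a dyadic cube of side $2^k$ lies in the union of that cube and its neighbors, $9^M$ cubes in all. Summing over cubes and over $k$ gives
\[
\E\frac{\pi_\sigma(X)}{q(\sigma,\langle X\rangle_\sigma)}\le9^M(\ell+1).
\]
By Jensen's inequality again,
\begin{align}
H(\sigma,\langle X\rangle_\sigma)&\le-\E\log\pi_\sigma(X)+\log(9^M(\ell+1))\nonumber\\
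&=\Psi-2N\E\sigma+\log(9^M(\ell+1)).\label{eq:lev2}
\end{align}
The lemma follows from \eqref{eq:lev1} and \eqref{eq:lev2}, with the negligible function
\[
\eta(\ell)=\inf_C\{2N\epsilon_C\ell+\log C_2\}+2\log(\ell+1)+M\log9 .\tag*{$\blacksquare$}
\]

\section{Transmission Strategy}\label{sec:ach}
The set in Theorem~\ref{thm:main} is a rational polytope, so it suffices to achieve its rational points $d$. With $i$ fixed, a bar marks a variable of the other system $\mathcal P_{i'}(d)$. The following normalization is proved in Appendix~\ref{app:norm}.

\begin{lemma}\label{lem:norm}
We may assume $M_j\le N_1+N_2$, so that $n_j+\mu_j=M_j$. For each $i$ there are then nonnegative rational variables that satisfy all of $\mathcal P_i(d)$ except possibly the middle inequality of (P2), and also
\begin{equation}\label{eq:norm}
n_1\tau_1+n_2\tau_2=N\tau+c,\qquad n_j\tau_j+e_j\le a_j,\qquad\tau_1+\tau_2\ge\tau,\qquad\tau+\bar\tau\le1 .
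\end{equation}
If $\kappa=0$, all six variables are zero.
\end{lemma}

Choose a block length $T$ that clears all denominators. In this section, $a_j,b_j,s_j$ and the auxiliary variables denote their multiples by $T$. All auxiliary matrices are drawn independently with Gaussian entries and are known to all nodes. The rank statements below hold almost surely, so by Fubini's theorem these matrices can be fixed at the end.

\subsection{General Description}
Transmission takes place in $L$ blocks of $T$ slots. In each block, Transmitter~$j$ has a new vector $u_{ij}$ of $a_j$ symbols for Receiver~$i$. A block contains two disjoint phases, one for each receiver, of lengths $\tau$ and $\bar\tau$.

\subsubsection*{Phase $i$}
Let $\cT$ be the set of its $\tau$ slots. Choose $\cT_1\cup\cT_2=\cT$ with $|\cT_j|=\tau_j$, and place $\cT_0=\cT_1\cap\cT_2$ first. Write $F_j(t)=G_{i'j}(t)$. Matrices without a time index are block diagonal.

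In the slots of $\cT_j$, Transmitter~$j$ sends a \emph{fresh} signal $x_j(t)$. The $M_j\tau_j$ fresh coordinates obey $\mu_j\tau_j-e_j$ random linear constraints, fixed in advance. They thus range over a space of dimension $n_j\tau_j+e_j\le a_j$, which we parametrize by that many entries of $u_{ij}$.

For $t\in\cT_0$, the space $\col F_1(t)\cap\col F_2(t)$ has dimension $\kappa$. Project $F_j(t)x_j(t)$ orthogonally onto it, and collect the coordinates for all $t\in\cT_0$ in $w_j\in\mathbb C^{\kappa|\cT_0|}$. Both transmitters use the same bases. In each slot $t\in\cT\setminus\cT_j$, Transmitter~$j$ sends $x_j(t)=\Theta(t)w_j$, with $\Theta(t)$ random. This needs only delayed CSIT.

Ignore the random constraints for a moment. Call a pair of phase signals $(x_1,x_2)$ \emph{aligned} if $F_1x_1=F_2x_2$, and let $\hat\cR_j$ be the space of $j$-th components of aligned pairs. Let $\cR_j\subseteq\hat\cR_j$ be the subspace that obeys the constraints. At Receiver~$i'$, both $\cR_1$ and $\cR_2$ are mapped into
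\[
\mathcal I=F_1\hat\cR_1=F_2\hat\cR_2 .
\]
Claim~\ref{cl:dim} below shows that $\dim\mathcal I=c$ and $\dim\cR_j=c+e_j$.

\subsubsection*{Summaries}
Identify $\cR_j$ with a subspace of the symbol space $\mathbb C^{a_j}$ by setting the unused entries to zero. At the end of the block, Transmitter~$j$ knows $\cR_j$. It forms the \emph{summary} $p_{ij}$, consisting of $a_j-c-e_j$ linear combinations that determine $u_{ij}$ modulo $\cR_j$.

Let $p_j=(p_{1j},p_{2j})$, and let $m_j$ be its length. Throughout the next block, Transmitter~$j$ adds $\Phi_jp_j$ to its phase signals, where $\Phi_j$ is a random $M_jT\times m_j$ matrix. The vectors $w_j$ are computed from the fresh signal alone, without this addition. After the last block, the final summaries are sent one symbol per slot. This overhead vanishes as $L\to\infty$.

\begin{example}
With single antennas, take $T=5$, and for Receiver~1 take $(a_1,a_2)=(2,1)$, $c=\tau_2=1$ and $\tau=\tau_1=2$. Transmitter~1 sends two symbols while Transmitter~2 sends one symbol twice. The summary is the one combination of Transmitter~1's symbols that Receiver~2 can isolate, as in \cite{GMK}. With the mirror choice for Receiver~2, each block carries six symbols.
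\end{example}

\subsection{Proof of Achievability}
We use Rado's theorem in its rank form \cite{Rado,Lov}. If $k_l$ generic vectors are chosen from each subspace $\mathcal E_l$ of a finite-dimensional space, their span has dimension
\begin{equation}\label{eq:rado}
\min_S\Big\{\dim\sum_{l\in S}\mathcal E_l+\sum_{l\notin S}k_l\Big\}.
\end{equation}
For a space $\cV$ of signals, let $\cV[S]$ be the subspace that vanishes outside the set of slots $S$. Apply \eqref{eq:rado} in the dual of $\cV$, with $\mathcal E_t$ spanned by the coordinates of slot $t$. For a generic block diagonal matrix $G_i$ with $K$ rows per slot, this gives
\begin{equation}\label{eq:ker}
\dim(\cV\cap\ker G_i)=\max_S\{\dim\cV[S]-K|S|\}.
\end{equation}

\begin{claim}\label{cl:dim}
Almost surely $\dim\mathcal I=c$, and for every $S\subseteq\cT$,
\[
\dim\cR_j[S]=\max\{0,\ e_j-\mu_j|\cT_j\setminus S|,\ c+e_j-(\kappa+\mu_j)|\cT\setminus S|\}.
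\]
\end{claim}
\begin{IEEEproof}
Assume $\kappa>0$, since otherwise the phase is empty. An aligned pair has $w_1=w_2=:w$. A given $w$ arises from an aligned pair exactly when
\[
F_{j'}(t)\Theta(t)w\in\col F_j(t)\qquad\text{for }t\in\cT\setminus\cT_{j'},\ j=1,2 .
\]
Since $\col F_1(t)+\col F_2(t)=\mathbb C^N$, each such slot imposes $N-n_j$ generic linear conditions. By \eqref{eq:norm}, the admissible $w$ form a space of dimension
\[
\kappa(\tau_1+\tau_2-\tau)-(N-n_1)(\tau-\tau_2)-(N-n_2)(\tau-\tau_1)=c .
\]
The vector $w$ and the common image $F_jx_j$ determine each other, so $\dim\mathcal I=c$. Given $w$, the signal $x_j$ is determined up to $\ker F_j(t)$, of dimension $\mu_j$, in each slot of $\cT_j$.

Now require $x_j(t)=0$ for every $t\in\cT\setminus S$. The effect on $w$ depends on the slot.
\begin{itemize}
\item If $t\in\cT_0$, then $\kappa$ coordinates of $w$ vanish.
\item If $t\in\cT_j\setminus\cT_0$, then $F_{j'}(t)\Theta(t)w=0$. These are $n_{j'}$ generic conditions in place of $N-n_j$, an increase of $\kappa$.
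\item If $t\in\cT\setminus\cT_j$, then $\Theta(t)w=0$. These are $M_j$ generic conditions in place of $N-n_{j'}$, an increase of $\kappa+\mu_j$.
\end{itemize}
Hence
\[
\dim\hat\cR_j[S]=\mu_j|S\cap\cT_j|+\big[c-\kappa|\cT\setminus S|-\mu_j|\cT\setminus(S\cup\cT_j)|\big]_+ .
\]
A phase signal is determined by its fresh coordinates, and the random constraints are independent of $\hat\cR_j$. They therefore lower this dimension by $\mu_j\tau_j-e_j$, or to zero. This gives the formula.
\end{IEEEproof}

\begin{claim}\label{cl:hall}
For every $S\subseteq\cT$,
\begin{align}
\dim\cR_1[S]+\dim\cR_2[S]&\le K|S|,\label{eq:h1}\\
\dim\cR_{j'}[S]&\le s_j+(K-M_j)|S|\quad\text{if }M_j<K.\label{eq:h2}
\end{align}
\end{claim}
\begin{IEEEproof}
By Claim~\ref{cl:dim}, $\dim\cR_j[S]$ is the maximum of $\alpha_j-\sum_{t\in\cT\setminus S}\varphi_j(t)$ over the three pairs
\[
(\alpha_j,\varphi_j)=(0,0),\qquad(e_j,\ \mu_j\mathbf 1_{\cT_j}),\qquad(c+e_j,\ \kappa+\mu_j).
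\]
By (P1), each pair has $\alpha_j\le\sum_{t\in\cT}\varphi_j(t)$. For \eqref{eq:h1}, it suffices to show that every choice of pairs satisfies
\[
\alpha_1+\alpha_2\le\sum_{t\in\cT}\min\{K,\varphi_1(t)+\varphi_2(t)\}.
\]
If $\varphi_1+\varphi_2\le K$ throughout, this follows from (P1). If $\varphi_1+\varphi_2\ge K$ throughout, it follows from (P3). Since $\mu_j\le K$, only two cases remain.
\begin{itemize}
\item Both transmitters use the second pair, and $\mu_1+\mu_2>K$. The required inequality is (P4).
\item Transmitter~$j$ uses the third pair, Transmitter~$j'$ uses the second, and $\kappa+\mu_j<K<\kappa+\mu_j+\mu_{j'}$. Then $\mu_{j'}>0$, so $\kappa+\mu_j=M_j$. The required inequality is (P5).
\end{itemize}

For \eqref{eq:h2}, it suffices to show $\alpha_{j'}\le s_j+\sum_{t\in\cT}\min\{K-M_j,\varphi_{j'}(t)\}$. Each $\varphi_{j'}$ has at most one nonzero value. If that value is at most $K-M_j$, use (P1) and $s_j\ge0$. Otherwise use (P6).
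\end{IEEEproof}

Receiver~$i$ decodes backwards. Suppose it knows all four summaries of the current block, as it does for the last block. After subtracting their contribution, it is left with
\begin{equation}\label{eq:residual}
G_{i1}\xi_1+G_{i2}\xi_2+v+G_{i1}\Phi_1p_1+G_{i2}\Phi_2p_2,\qquad\xi_j\in\cR_j,\quad v\in\bar{\mathcal I},
\end{equation}
where $p_1,p_2$ are the summaries of the preceding block. We show that \eqref{eq:residual} determines $\xi_1,\xi_2,p_1,p_2$. This gives the current symbols $u_{i1},u_{i2}$ and continues the induction.

The spaces $\cR_j$ depend on the channels only through $G_{i'1},G_{i'2}$. Given these, $G_i=[G_{i1}\ G_{i2}]$ has a conditional density, so \eqref{eq:ker} applies. By \eqref{eq:h1}, $G_i$ is injective on $\cR_1\times\cR_2$. The space $\bar{\mathcal I}$ is supported on the other phase. Hence
\[
\cV_0=G_{i1}\cR_1+G_{i2}\cR_2+\bar{\mathcal I}
\]
is a direct sum of dimension $c+g+\bar c$.

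It remains to show that the columns of $G_{i1}\Phi_1$ and $G_{i2}\Phi_2$ are independent modulo $\cV_0$. By \eqref{eq:rado}, it suffices that
\begin{align}
\dim(\cV_0+\col G_i)&\ge\dim\cV_0+m_1+m_2,\label{eq:both}\\
\dim(\cV_0+\col G_{ij})&\ge\dim\cV_0+m_j,\qquad j=1,2.\label{eq:one}
\end{align}
The left side of \eqref{eq:both} is $T\min\{K,M_1+M_2\}$, and the right side is $a+b-\bar g$. So \eqref{eq:both} follows from $s_1,s_2\ge0$ and (P7) for $i'$.

If $M_j\ge K$, then \eqref{eq:one} follows from \eqref{eq:both}. If $M_j<K$, then $\bar e_j=0$, and the right side of \eqref{eq:one} is $a_j+b_j+c+e_{j'}$. Apply \eqref{eq:ker} to $\mathbb C^{M_jT}\times\cR_{j'}$. Slots outside $\cT$ only decrease the quantity being maximized, so by \eqref{eq:h2} the kernel has dimension at most $s_j$. The left side of \eqref{eq:one} is therefore at least
\[
M_jT+c+e_{j'}-s_j=a_j+b_j+c+e_{j'} .
\]
Thus $d\in\cD_{\rm lin}$. Together with the converse and $\cD_{\rm lin}\subseteq\cD$, this proves Theorem~\ref{thm:main}. \hfill$\blacksquare$

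\section{Sum DoF and Symmetric Antenna Configurations}\label{sec:closed}
\subsection{Proof of Corollary~\ref{cor:sum}}
If $M_1+M_2\le\max\{N_1,N_2\}$, the constraints $s_j\ge0$ give the upper bound, and multiple access to the larger receiver attains it. Now assume the second case of the corollary. Fix $i$, and put $\nu=\nu_i$ and $c_0=N\Delta/(2N+\nu)$. We have $\Delta=K-\mu_1\le\min\{N,K\}$ and $\nu=\min\{\mu_2,\Delta\}$.

\emph{Upper bound.} Put $\theta=(a-g)/N$. By (P2), $\tau\le\theta$ and $\tau_1+\tau_2\le\theta+c/N$. By (P1), $g\le(M_1+M_2-N)\theta$. Using (P1) if $\nu=\mu_2$ and (P4) otherwise, together with $\tau_1\le\tau$, we get
\[
e_1+e_2\le(\mu_1-\nu)\tau+\nu(\tau_1+\tau_2)\le\mu_1\theta+\nu c/N .
\]
If $c\le c_0\theta$, this gives $g\le(K-c_0)\theta$. If $c\ge c_0\theta$, (P3) gives the same bound. Hence $a=N\theta+g\le\Gamma_i^*N\theta$. Since (P7) says $N\theta\le N-b$,
\begin{equation}\label{eq:line}
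b+a/\Gamma_i^*\le N .
\end{equation}
We have $\Gamma_i^*>1$ and $N\Gamma_i^*\ge K$. So the boundary lines for $i=1,2$ meet at a nonnegative point, which maximizes the sum. The sum there is \eqref{eq:sum}.

\emph{Attainment.} For each $i$, set
\begin{equation}\label{eq:point}
\begin{gathered}
c=\min\{\kappa,c_0\}\tau,\qquad e_1=\mu_1\tau,\qquad e_2=\nu c/N,\qquad\tau_2=c/N,\\
a_1=(n_1+\mu_1)\tau,\qquad a_2=(N-n_1)\tau+c+e_2 ,
\end{gathered}
\end{equation}
with $\tau_1=\tau$ if $M_1\ge N$ and $\tau_1=0$ otherwise. Substitution verifies (P1)--(P5), as well as $a_j\le M_j\tau$ and $a=N\tau+g$. If $c_0\le\kappa$, then $g=(K-c_0)\tau$. Otherwise $M_2<N$ and $\nu=0$, and $g=(M_1+M_2-N)\tau$. In both cases $a=\Gamma_i^*N\tau$.

Choose $\tau$ and $\bar\tau$ so that both bounds \eqref{eq:line} are equalities. Then (P7) holds, and $\tau+\bar\tau\le1$ as in Appendix~\ref{app:norm}. Hence $s_j\ge M_j\tau-a_j\ge0$.

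It remains to check (P6). If $M_1\ge\max\{N_1,N_2\}$, only $j=2$ can occur, and $\tau_1=\tau$. Both inequalities follow from $c+e_1+a_2=c+g\le K\tau$. If $N_1=N_2>M_1$, then $e_j=0$, $\bar\tau=\tau$ and $1-2\tau=c/N$. So $s_j\ge M_jc/N$, and (P6) follows from $(N-M_j)(N\tau-c)\ge0$. \hfill$\blacksquare$

\subsection{Proof of Corollary~\ref{cor:sym}}
If $2M\le N$, the zero solution is feasible whenever $s_1,s_2\ge0$.

If $M<N<2M$, then $e_j=0$, and $\tau_j$ and (P5) play no role. We may lower $c$ to $[a+b-N]_+$. The remaining conditions are
\[
\max\Big\{\frac c\lambda,\ \frac{c-s_j}{N-M}\Big\}\le\tau\le\min\Big\{\frac{a-c}N,\ \frac{a_k-c}{N-M}\Big\}.
\]
Eliminating $\tau$ gives \eqref{eq:sym2}.

If $M\ge N$, write $\mu=\mu_1=\mu_2$, so that $N+\mu=\min\{M,2N\}$. By (P1) and (P2), $a-g\ge a_j-e_j\ge Na_j/(N+\mu)$. With (P7) and \eqref{eq:line}, this shows that \eqref{eq:sym1} is necessary.

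For sufficiency, note that (P5) and (P6) are absent. The triples $(a_1,a_2,J)$ for which (P1)--(P4) and $a-g\le J$ are solvable form a convex cone. Its section at $J=N$ contains $(0,0)$. It contains $(N+\mu,0)$, with $\tau=\tau_1=1$, $e_1=\mu$ and the other variables zero. It also contains $(N+\mu,\Gamma_i^*N-N-\mu)$ by \eqref{eq:point}, and the mirror images of these points. These are the vertices of the polygon
\[
0\le a_j\le N+\mu,\qquad a\le\Gamma_i^*N .
\]
Scaling to $J=N-b$ shows that \eqref{eq:sym1} is sufficient. \hfill$\blacksquare$

\subsection{Comparison with the Earlier Formulas}
We refer to the statements in the arXiv version of \cite{KA}. They need correction in three ways.

First, in the range of Corollary~\ref{cor:sum}, the formula of \cite{KA} is \eqref{eq:sum} with $\nu_i$ replaced by $[M_2-N_{i'}]_+$. The two agree unless $0<\Delta<M_2-N_{i'}$ for some $i$, so outside that case our result extends theirs to arbitrary codes. For $(M_1,M_2,N_1,N_2)=(5,5,3,3)$, the sum DoF is $39/10$, not $90/23$. The new constraint responsible is (P4). A decodability problem in the scheme was already identified in \cite{BAK}. We claim no priority for achievable values that coincide with those of \cite{BAK,Buz}.

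Second, a transmitter may have too few antennas to deliver its summaries. For $(3,2,4,3)$, the formula of \cite{KA} gives $55/13$, the value for cooperating transmitters. However, (P2) and (P6) for $i=1$ give
\[
\tau+c\le d_{11},\qquad c\le3-d_{11}-d_{21}+\tau,
\]
so $2c\le3-d_{21}$. For $i=2$, (P1) and (P2) give $3\bar c\le d_{21}$. By (P7), the sum DoF $d_\Sigma$ satisfies $2(d_\Sigma-3)+3(d_\Sigma-4)\le3$, that is, $d_\Sigma\le21/5$. Equality holds at $d=(9,7,3,2)/5$, with $(c,\tau)=(6,3)/5$, $(\bar c,\bar\tau)=(1,1)/5$ and all other variables zero. So distributing the transmitters causes a loss here.

Third, the symmetric region has additional constraints. For $M=4$ and $N=5$, the tuple $(2,\frac79,2,\frac79)$ satisfies all the inequalities in \cite{KA}. It violates the last bound in \eqref{eq:sym2}, with $j=1$ and $k=2$.

\section{Summary}
We determined the DoF region of the MIMO X-channel with delayed CSIT for all antenna configurations, and showed that nonlinear coding does not enlarge it. The converse replaces the rank arguments of earlier work by a choice of signal level in each slot. The same six variables that appear in the converse specify an optimal linear code. For configurations outside Corollary~\ref{cor:sum}, the sum DoF is given exactly by a linear program, which we have not expanded into a list of cases.

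\appendices
\section{Proof of Lemma~\ref{lem:cover}}\label{app:cover}
Write $F=[F_1\ F_2]$ and suppose $k_1\ge k_2$; the other case is symmetric. Implied constants may depend on $G(t)$.

The vectors $F_1\xi_1$ lie in a ball of radius $O(2^{k_1})$ in a subspace of complex dimension at most $\min\{R,v_1\}$. Cover this ball by $O(2^{2\min\{R,v_1\}(k_1-k_2)})$ balls of radius $2^{k_2}$. For each of them, $F_1\xi_1+F_2\xi_2$ lies in a ball of radius $O(2^{k_2})$ in a subspace of dimension at most $\min\{R,v_1+v_2\}$. Cover these by unit balls. The $\zeta_j$ cost only a constant factor. So $\lfloor Fx(t)\rfloor$ has at most $C'(G(t))2^{2\rho}$ possible values, with $1\le C'<\infty$ almost surely.

Because $\Omega$ determines $\ell_t$, the number of values is also at most $(C''(1+\|G(t)\|)2^{\ell_t})^{2R}$, where $C''\ge1$ depends only on the antenna numbers. Since $\ell_t$ is independent of $G(t)$, the lemma holds with
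\[
\eta(x)=\E\min\big\{\log C'(G(t)),\ 2Rx+2R\log(C''(1+\|G(t)\|))\big\}.
\]
This function is finite by the moment assumption. It is concave and nondecreasing, and it is $o(x)$ by dominated convergence. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:norm}}\label{app:norm}
\emph{Phase lengths.} Choose $i$ with $N\le K$. The first inequality of (P2) and (P7) give $N\tau\le N-b$, and (P2) for $i'$ gives $K\bar\tau\le b$. Hence $\tau+\bar\tau\le1$. The modifications below preserve these inequalities.

\emph{Extra antennas.} By (P3) and (P7), $a+b\le N_1+N_2$. So reducing a larger $M_j$ to $N_1+N_2$ keeps $s_j\ge0$, and it changes neither system.

\emph{The equality in \eqref{eq:norm}.} If $\kappa=0$, then $M_1+M_2\le N$ and $g=0$, so the zero solution works. Let $\kappa>0$.

Whenever $M_j\le N$, we have $e_j=0$, and we reset $\tau_j=0$. This preserves the system: (P4) is absent, the affected inequality of (P6) follows from $s_{j'}\ge0$, and the affected inequality of (P5) follows from $g\le(\kappa+\mu_{j'})\tau\le M_{j'}\tau$.

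If now $n_1\tau_1+n_2\tau_2>N\tau+c$, then both $M_j$ exceed $N$. Raise $\tau$ until equality holds. The first inequality of (P2) is then the sum of the two middle ones, and the last does not involve $\tau$. All other constraints are preserved.

If instead $n_1\tau_1+n_2\tau_2<N\tau+c$, raise each $\tau_j$ toward $\min\{\tau,(a_j-e_j)/n_j\}$. This preserves every constraint except the middle one of (P2). By (P1) and (P2), the numbers
\[
(n_1+n_2)\tau,\qquad a-e_1-e_2,\qquad n_{j'}\tau+a_j-e_j\quad(j=1,2)
\]
are all at least $N\tau+c$. So equality is reached no later than the limits.

In all cases $n_j\tau_j+e_j\le a_j$, and $\tau_1+\tau_2\ge\tau$ follows from the equality because $n_j\le N$. The resulting linear system has rational coefficients and is feasible, so it has a rational solution. \hfill$\blacksquare$
\end{document}
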